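\documentclass[10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\vn}{\mathbin{\overline{\otimes}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\tp}{top}

\begin{document}

\title[Nonseparable hyperfinite factors as Banach spaces]{Nonseparable hyperfinite factors have many Banach space isomorphism types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
All infinite-dimensional hyperfinite factors with separable predual are isomorphic as Banach spaces. We prove that for every regular cardinal $\kappa\ge\aleph_2$ there are $2^\kappa$ hyperfinite II$_1$ factors with predual of density $\kappa$, none of which embeds into another as a Banach space. We also obtain, in ZFC, $2^{\mathfrak c}$ such factors of norm density $\mathfrak c$. In density $\aleph_1$ we construct a universal example: a hyperfinite II$_1$ factor whose predual has every Hilbert generated space of density at most $\aleph_1$ as a quotient. It contains isometrically every $\sigma$-finite JBW$^*$-triple with a predual of that density. Finally, $\sigma$-finite von Neumann algebras of type I are classified, as Banach spaces, by two cardinals.
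\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Banach space structure of von Neumann algebras with nonseparable predual. Infinite-dimensional hyperfinite factors with separable predual form a single isomorphism class of Banach spaces. Our main goal is to show that, without separability, they split into as many classes as possible.

The \emph{weight} $w(M)$ of a von Neumann algebra or a JBW$^*$-triple $M$ is the density of its predual $M_*$. A von Neumann algebra is \emph{$\sigma$-finite} if it has a faithful normal state. It is \emph{hyperfinite} if it is generated by an upward directed family of finite-dimensional $^*$-subalgebras, in which case it is injective. A Banach space is \emph{Hilbert generated} if some bounded operator from a Hilbert space into it has dense range. Throughout, ``isomorphic'' and ``embeds'' refer to Banach spaces. Neither weak$^*$-continuity nor complete boundedness is assumed.

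Bohata, Hamhalter and Kalenda \cite{BHK} proved that preduals of von Neumann algebras are 1-Plichko, and so decompose into separable pieces along a commuting family of projections. With Peralta and Pfitzner \cite{BHKPP} they extended this to JBW$^*$-triples, and showed that the predual of a $\sigma$-finite triple is Hilbert generated. Two questions arise. Does the decomposition lead to an isomorphic classification, at least when the separable pieces are understood? And how large a part of the class of Hilbert generated spaces do these preduals account for?

Two classical theorems suggest a positive answer to the first question. Rosenthal \cite[\S3]{Ros} proved that infinite-dimensional commutative $\sigma$-finite von Neumann algebras are isomorphic if and only if they have the same weight. Christensen and Sinclair \cite{CS}, extending a result of Haagerup and Lindenstrauss, proved that an injective von Neumann algebra with separable predual is isomorphic to $B(\ell_2)$, unless it is of type I of bounded degree. Isomorphism of the algebras is a very coarse relation. Even the free group factors are isomorphic to $B(\ell_2)$ \cite{Pis}, whereas separable hyperfinite preduals fall into continuum many classes \cite{HRS,GHZ}. Farah and Katsura \cite{FK} found, for each uncountable $\kappa$, $2^\kappa$ hyperfinite II$_1$ factors of weight $\kappa$ which are pairwise not $^*$-isomorphic. Their invariants depend on the multiplication. Our main result shows that the linear topological structure alone produces the same number of classes.

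\begin{theorem}\label{t:main}
Let $\kappa\ge\aleph_2$ be a cardinal which is not a singular strong limit, or let $\kappa=\aleph_1$ and assume the continuum hypothesis. Then there are hyperfinite II$_1$ factors $M_D$, $D\subset\kappa$, of weight $\kappa$ such that
$$M_D\mbox{ embeds into }M_{D'}\mbox{ as a Banach space}\iff D\subset D'.$$
\end{theorem}

The next two corollaries need no set-theoretic hypothesis beyond those stated.

\begin{corollary}\label{c:continuum}
For every infinite cardinal $\lambda$ there are $2^{2^\lambda}$ hyperfinite II$_1$ factors of norm density $2^\lambda$, none of which embeds into another. In particular, there are $2^{\mathfrak c}$ of them with the same norm density as $B(\ell_2)$.
\end{corollary}

\begin{corollary}\label{c:types}
Theorem~\ref{t:main} holds also for hyperfinite factors of type II$_\infty$ and of type III$_t$, $0\le t\le1$. In all cases, $(M_D)_*$ is isomorphic to a quotient of $(M_{D'})_*$ only if $D\subset D'$.
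\end{corollary}

We do not know whether Theorem~\ref{t:main} holds for $\aleph_1$ in ZFC, or for singular strong limits $\kappa$. In these cases we obtain at least three and at least $\kappa$ classes, respectively (Section~\ref{sec:col}).

The second question has a complete answer in density $\aleph_1$, which is a converse to \cite[Theorem 3.1]{BHKPP}.

\begin{theorem}\label{t:univ}
There is a hyperfinite II$_1$ factor $U$ of weight $\aleph_1$ with the following properties.
\begin{enumerate}[$(i)$]
\item A Banach space of density at most $\aleph_1$ is Hilbert generated if and only if it is isometric to a quotient of $U_*$.
\item Every $\sigma$-finite JBW$^*$-triple of weight at most $\aleph_1$ is linearly isometric to a weak$^*$-closed subspace of $U$.
\item Every $\sigma$-finite injective von Neumann algebra of weight at most $\aleph_1$ is linearly isometric to a 1-complemented subspace of $U$. If it contains $U$ as a von Neumann subalgebra, it is isomorphic to $U$.
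\end{enumerate}
\end{theorem}

This is a theorem of ZFC. By contrast, it is consistent that no Banach space of density $\aleph_1$ contains all Hilbert generated spaces of that density as subspaces \cite{BK}.

In type I the classification does survive. For a $\sigma$-finite algebra $M$ of type I, let $M_{\ge m}$ be the sum of its homogeneous parts of degree at least $m$. Put $\nu(M)=\min_{m\in\mathbb N}w(M_{\ge m})$, with $w(\{0\})=0$.

\begin{theorem}\label{t:typeI}
Two infinite-dimensional $\sigma$-finite von Neumann algebras $M,N$ of type I are isomorphic if and only if $w(M)=w(N)$ and $\nu(M)=\nu(N)$.
\end{theorem}

Our factors come from the graph algebras of \cite{Far,FK}, and the use of graphs with strong partition properties was suggested in \cite{Far}. The Banach space can see the graph because $n$ commuting generators have a sum of norm $n$, while $n$ anticommuting ones have a sum of norm $\sqrt n$. The difficulty is to exploit this for an arbitrary operator. We do so in two ways, by an automatic weak$^*$-continuity result combined with Riesz products, and by club guessing. Coding by stationary sets and independent families is a device of Shelah, and club guessing was used against embeddings of linear orders in \cite{KS}.

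Section~\ref{sec:prelim} collects the background. Theorem~\ref{t:typeI} is proved in Section~\ref{sec:op}, Theorem~\ref{t:main} and its corollaries in Sections~\ref{sec:col} and~\ref{sec:reg}, and Theorem~\ref{t:univ} in Section~\ref{sec:univ}.

\section{Notation and preliminaries}\label{sec:prelim}

All Banach spaces are complex, and ``rational'' refers to $\mathbb Q+i\mathbb Q$. We write $\MM_k$ for the $k\times k$ matrices and $R$ for the hyperfinite II$_1$ factor with separable predual. Infinite tensor products are taken with respect to the traces. Our general references are \cite{Tak} and \cite{Jech}.

\subsection{Complemented subspaces}
We write $X\simeq Y$ if $X$ and $Y$ are isomorphic, and $X\prec Y$ if there are contractions $X\to Y\to X$ whose composition is the identity. The following facts are standard.

\begin{lemma}\label{l:dec} Let $M$ be a von Neumann algebra.
\begin{enumerate}[$(i)$]
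\item If $Z\simeq\ell_\infty(Z)$ and each of $X,Z$ is isomorphic to a complemented subspace of the other, then $X\simeq Z$.
\item If $a_k:M\to Y_k$ and $b_k:Y_k\to M$ are contractions and $b_ka_kx\to x$ weak$^*$ for all $x$, then $M\prec(\bigoplus_kY_k)_{\ell_\infty}$.
\item Any countable sum $(\bigoplus_i\MM_{k_i}\otimes M)_{\ell_\infty}$ is $^*$-isomorphic to a von Neumann subalgebra of $R\vn M$ which is the range of a conditional expectation. Hence $B(\ell_2)\vn M\prec R\vn M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion $(i)$ is Pe\l czy\'nski's decomposition method. For $(ii)$ use $x\mapsto(a_kx)$ and the weak$^*$ limit of $(b_ky_k)$ along a free ultrafilter. For $(iii)$ take nonzero projections $q_i\in R$ with sum $1$, a unital copy of $\MM_{k_i}$ in each $q_iRq_i$, and the trace preserving expectation. The last statement then follows from $(ii)$.
\end{proof}

\subsection{Factors associated with graphs}\label{sec:graphs}
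Let $G$ be a graph with vertex set $V$. Let $A(G)$ be the universal C$^*$-algebra generated by self-adjoint unitaries $u_v,z_v$ ($v\in V$) subject to the following relations:
\begin{itemize}
\item $u_v$ and $u_w$ anticommute if $v$ and $w$ are adjacent;
\item $u_v$ and $z_v$ anticommute;
\item all other pairs of generators commute.
\end{itemize}
If $V=\{1,\dots,n\}$ and $X_v,Z_v$ are the Pauli matrices in the $v$-th factor of $\MM_2^{\otimes n}$, the relations hold for $z_v=Z_v$ and $u_v=X_v\prod Z_w$, the product being over the neighbours $w<v$ of $v$. Since $\dim A(G)\le4^n$, we get $A(G)=\MM_{2^n}$. In general $A(G)$ is the inductive limit of these matrix algebras. So it is a simple AF algebra with a unique trace $\tau$. Let $M(G)$ be its weak closure in the GNS representation of $\tau$.

If $V$ is infinite, $M(G)$ is a hyperfinite II$_1$ factor of weight $|V|$. Induced subgraphs give subfactors, disjoint unions give tensor products, and a graph without edges gives $\overline\bigotimes_V\MM_2$. In particular, $M(G)$ is $^*$-isomorphic to $M(G)\vn R$ if $G$ has infinitely many isolated vertices.

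Let $\Gamma$ be the group of pairs $g=(F,F')$ of finite subsets of $V$ under symmetric difference, and put $\supp g=F\cup F'$. Let $W_g$ be a self-adjoint unitary which is a scalar multiple of $\prod_{v\in F}u_v\prod_{v\in F'}z_v$. For $x\in M(G)$ write $\widehat x(g)=\tau(xW_g)$.

\begin{lemma}\label{l:words}
\begin{enumerate}[$(i)$]
\item $(W_g)_{g\in\Gamma}$ is an orthonormal basis of $L^2(M(G),\tau)$. Every normal functional vanishes at all but countably many $W_g$.
\item $W_gW_h$ is a unimodular multiple of $W_{g+h}$, and $W_gW_h=(-1)^{b(g,h)}W_hW_g$ for a symmetric bilinear form $b:\Gamma^2\to\mathbb Z_2$ with $b(g,g)=0$. If $\supp g$ and $\supp h$ are disjoint and no edge joins them, then $b(g,h)=0$.
\item If $c_i$ are pairwise anticommuting self-adjoint unitaries, then $\norm{\sum t_ic_i}$ equals $\norm t_2$ for real $t$ and lies between $\norm t_2$ and $2\norm t_2$ for complex $t$.
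\item If $v_1,\dots,v_n$ are distinct and pairwise non-adjacent, then $\norm{\sum u_{v_i}}=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the matrix model the $W_g$ are, up to sign, the tensor products of Pauli matrices. Their span is dense in $L^2$ and in $L^1$. This gives $(i)$ and $(ii)$. For $(iii)$, note that $x=\sum t_ic_i$ satisfies $x^*x+xx^*=2\norm t_2^2$. For $(iv)$, note that the projection $\prod_i\frac12(1+u_{v_i})$ has trace $2^{-n}>0$.
\end{proof}

\subsection{Some facts from infinite combinatorics}
Let $\lambda$ be a regular uncountable cardinal. A map $c:[\lambda]^2\to\lambda$ is a \emph{strong colouring} if, for every $\zeta<\lambda$, every family of $\lambda$ pairwise disjoint nonempty finite subsets of $\lambda$ has two distinct members $a,b$ such that $c\{\alpha,\beta\}=\zeta$ for all $\alpha\in a$, $\beta\in b$. Its existence is denoted by $\mathrm{Pr}_1(\lambda,\lambda,\lambda,\aleph_0)$.

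One can then find, for any $n$, $n$ members of the family any two of which have this property. Indeed, extract $\lambda$ disjoint pairs $a,b$ as above and apply induction to the family of their unions.

\begin{fact}\label{f:col}
A strong colouring exists on $\theta^{++}$ for every infinite regular $\theta$ \cite{Sh572,Rin}. Under the continuum hypothesis one exists on $\aleph_1$ {\rm(}\cite{Gal}, see \cite[\S2]{CKS}{\rm)}.
\end{fact}

We also need Shelah's club guessing theorem (\cite{ShCA}, \cite[Theorem 2.17]{AM}).

\begin{fact}\label{f:guess}
Let $\kappa\ge\aleph_3$ be regular and let $S\subset\kappa$ be a stationary set of ordinals of cofinality $\omega_1$. There are clubs $C_\delta\subset\delta$ of order type $\omega_1$, $\delta\in S$, such that every club in $\kappa$ contains some $C_\delta$.
\end{fact}

\section{Operators on $\sigma$-finite von Neumann algebras}\label{sec:op}

We begin by showing that the weight is an isomorphic invariant. For commutative algebras this goes back to Rosenthal \cite{Ros}.

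\begin{theorem}\label{t:weight}
Let $T:M\to N$ be a bounded one-to-one operator between von Neumann algebras. If $N$ is $\sigma$-finite, then so is $M$, and $w(M)\le w(N)$.
\end{theorem}

It rests on an automatic continuity statement, which will be used again in Section~\ref{sec:col}.

\begin{proposition}\label{p:corner}
Let $T:M\to N$ be a bounded operator between $\sigma$-finite von Neumann algebras. There are projections $p_n\uparrow1$ in $M$ such that $T$ is weak$^*$-continuous on each $p_nMp_n$.
\end{proposition}

\begin{proof}
By \cite[Theorem 3.1]{BHKPP} there is a linearly dense weakly compact set $K\subset N_*$. The set $T^*K$ is weakly compact in the predual of $M^{**}$. By Akemann's criterion \cite[Theorem III.5.4]{Tak} there is a positive $\psi\in M^*$ such that every element of $T^*K$, and hence of $T^*N_*$, vanishes at each $y\in M^{**}$ with $\psi(y^*y+yy^*)=0$.

Let $z\in M^{**}$ be the central projection with $M_*=zM^*$, and let $\psi_s=(1-z)\psi$ be the singular part of $\psi$. Every nonzero projection of $M$ majorizes a nonzero projection annihilated by $\psi_s$ \cite[Theorem III.3.8]{Tak}. A maximal orthogonal family of such projections is countable and has sum $1$. Let $p_n$ be its partial sums.

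If $x\in p_nMp_n$ and $y=(1-z)x$, then $\psi(y^*y+yy^*)=\psi_s(x^*x+xx^*)=0$. So every element of $T^*N_*$ agrees on $p_nMp_n$ with its normal part.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:weight}]
The algebra $N$ admits a one-to-one operator into a Hilbert space. The space $c_0(\omega_1)$ does not, since the adjoint would be compact by the Schur property, and so would involve only countably many coordinates. Hence $M$ has no uncountable orthogonal family of nonzero projections, that is, $M$ is $\sigma$-finite.

Take $p_n$ from Proposition~\ref{p:corner}. The restrictions of the elements of $T^*N_*$ to $p_nMp_n$ are normal and separate points, so they are dense in the predual. Thus $w(p_nMp_n)\le w(N)$. Finally, $\varphi(p_n\cdot p_n)\to\varphi$ in norm for each $\varphi\in M_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:typeI}]
Put $L_\kappa=L^\infty(\{0,1\}^\kappa)$. Let $Z_\nu=L_\nu\vn B(\ell_2)$ for infinite $\nu$, and $Z_0=\{0\}$. By Maharam's theorem, $L_\kappa$ is $^*$-isomorphic to $\ell_\infty(L_\kappa)$ for infinite $\kappa$, and
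$$M=\Big(\bigoplus_{i\in I}L_{\kappa_i}\vn B(\ell_2^{n_i})\Big)_{\ell_\infty},$$
where $I$ is countable, each $\kappa_i$ is zero or infinite, and $1\le n_i\le\infty$. We may assume that each summand with infinite $\kappa_i$ occurs infinitely often. Let $\mu=w(M)$ and $\nu=\nu(M)$. We claim that
\begin{equation}\label{eq:normal}
M\simeq L_\mu\oplus Z_\nu.
\end{equation}

Choose $m$ with $w(M_{\ge m})=\nu$. Then $M_{\ge m}\prec\ell_\infty(Z_\nu)\simeq Z_\nu$, and the rest of $M$ is complemented in $\ell_\infty(L_\mu\otimes\MM_m)\simeq L_\mu$. So $M$ is complemented in $L_\mu\oplus Z_\nu$.

Next we show $Z_\nu\prec M$. By Lemma~\ref{l:dec}$(ii)$ we have $Z_\nu\prec(\bigoplus_kL_{\nu_k}\otimes\MM_k)_{\ell_\infty}$ whenever $(\nu_k)$ is nondecreasing with supremum $\nu\ge\aleph_0$. Suppose $\nu>\aleph_0$. Take $\nu_k=\nu$ if $\nu$ has uncountable cofinality, and infinite $\nu_k<\nu$ otherwise. Since $\sup\{\kappa_i:n_i\ge k\}\ge\nu$, there are distinct $i_k$ with $n_{i_k}\ge k$ and $\kappa_{i_k}\ge\nu_k$, and we are done. If $\nu=\aleph_0$, then $\sup n_i=\infty$, so $(\bigoplus_k\MM_{k2^k})_{\ell_\infty}\prec M$, and we take $\nu_k=k$.

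The same argument without the matrices gives $L_\mu\prec M$. As $L_\mu$ and $Z_\nu$ are isomorphic to their squares, $M\simeq M\oplus L_\mu\oplus Z_\nu$. Now \eqref{eq:normal} follows from Lemma~\ref{l:dec}$(i)$. This proves the ``if'' part.

For the converse, $\mu$ is an invariant by Theorem~\ref{t:weight}. It remains to show that $Z_\nu$ is not complemented in $L_\mu\oplus Z_{\nu'}$ when $\nu'<\nu$. Otherwise the identity of $Z_\nu$ equals $S_1T_1+S_2T_2$, with $T_1:Z_\nu\to L_\mu$ and $T_2:Z_\nu\to Z_{\nu'}$. By Theorem~\ref{t:weight} the operator
$$L_\nu\to\ell_\infty(Z_{\nu'}),\qquad f\mapsto(T_2(f\otimes e_{k1}))_k,$$
annihilates some $f\ne0$. The elements $f\otimes e_{k1}$ span a complemented copy of $\ell_2$ in $Z_\nu$, on which $S_1T_1$ is the identity. Hence $\ell_2$ is complemented in $L_\mu$, contrary to the Dunford--Pettis property of $L_\mu$.
\end{proof}

\section{Factors built from strong colourings}\label{sec:col}

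Here is the first of our two constructions.

\begin{theorem}\label{t:col}
Suppose that $\lambda$ carries a strong colouring, and let $\kappa\ge\lambda$. There are graphs $H_D$, $D\subset\min(\kappa,2^\lambda)$, each with $\kappa$ vertices and infinitely many isolated ones, such that $M(H_D)$ embeds into $M(H_{D'})$ if and only if $D\subset D'$.
\end{theorem}

The lower estimates come from the next lemma.

\begin{lemma}\label{l:riesz}
Let $H$ be a graph and $\lambda$ a regular uncountable cardinal. Let $x_\alpha$, $\alpha<\lambda$, be nonzero elements of $M(H)$ such that $\{\alpha:\widehat{x_\alpha}(g)\ne0\}$ is countable for each $g$. Then there is $\varepsilon>0$ with the following property.

For each $n$ there are a set $Y\subset\lambda$ of size $\lambda$ and pairwise disjoint finite sets of vertices $F_\alpha$, $\alpha\in Y$, such that
$$\max_{|t_k|=1}\Big\|\sum_{k=1}^nt_kx_{\alpha_k}\Big\|\ge\varepsilon n-1$$
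whenever $\alpha_1,\dots,\alpha_n\in Y$ are distinct and no edge joins $F_{\alpha_k}$ to $F_{\alpha_l}$ for $k\ne l$.
\end{lemma}

\begin{proof}
After passing to $\lambda$ many indices, there are $\varepsilon>0$ and $g_\alpha$ with $|\widehat{x_\alpha}(g_\alpha)|\ge\varepsilon$. Fix $n$ and put $\eta=\min(\varepsilon,2^{-n}/n)$. The set $\Lambda_\alpha=\{g:|\widehat{x_\alpha}(g)|\ge\eta\}$ is finite and contains $g_\alpha$.

Thin out so that the sets $\bigcup_{g\in\Lambda_\alpha}\supp g$ form a $\Delta$-system with root $\Omega$, and let $F_\alpha$ be their parts outside $\Omega$. Only finitely many $g$ are supported in $\Omega$. So, after discarding countably many $\alpha$, the support of each $g\in\Lambda_\alpha$ meets $F_\alpha$. Write $g_\alpha=a_\alpha+h_\alpha$, with $\supp a_\alpha\subset\Omega$ and $\supp h_\alpha\subset F_\alpha$. Let $Y$ be a set of $\lambda$ remaining indices on which $a_\alpha=a$ and $b(a,h_\alpha)$ are constant.

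Take $\alpha_1,\dots,\alpha_n$ as in the statement. For $k\ne l$,
$$b(g_{\alpha_k},g_{\alpha_l})=b(a,h_{\alpha_l})+b(h_{\alpha_k},a)+b(h_{\alpha_k},h_{\alpha_l})=0.$$
Hence $\rho=\prod_k(1+W_{g_{\alpha_k}})$ is positive. For $J\subset\{1,\dots,n\}$ put $g_J=\sum_{l\in J}g_{\alpha_l}$. Its support meets $F_{\alpha_l}$ exactly when $l\in J$. Therefore $\tau(\rho)=1$, and $g_J\in\Lambda_{\alpha_k}$ only if $J=\{k\}$. Expanding $\rho$ we get
$$|\tau(\rho x_{\alpha_k})|\ge\varepsilon-2^n\eta\ge\varepsilon-1/n.$$
Since $\tau(\rho\,\cdot)$ is a state, the estimate follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:col}]
Let $c$ be a strong colouring on $\lambda$. By Hausdorff's theorem on independent families there are sets $A_j\subset\lambda$, $j<2^\lambda$, none of which is covered by finitely many others. Let $G_j$ be the graph on $\{j\}\times\lambda$ in which $(j,\alpha)$ and $(j,\beta)$ are adjacent if and only if $c\{\alpha,\beta\}\in A_j$. Let $H_D$ be the disjoint union of the $G_j$, $j\in D$, and of $\kappa$ isolated vertices. If $D\subset D'$, then $M(H_D)\subset M(H_{D'})$.

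Suppose that $i\in D\setminus D'$ and $M(H_D)$ embeds into $M(H_{D'})$. Then so does $N=M(G_i)\vn R$. By Proposition~\ref{p:corner}, this embedding is weak$^*$-continuous on $pNp$ for some projection $p\ne0$. Choose a nonzero projection $q\in R$ with $\tau(q)\le\tau(p)$, and $v\in N$ with $v^*v=1\otimes q$ and $vv^*\le p$. Composing with $x\mapsto v(x\otimes q)v^*$, we obtain a weak$^*$-continuous embedding $T:M(G_i)\to M(H_{D'})$.

By Lemma~\ref{l:words}$(i)$, Lemma~\ref{l:riesz} applies to $x_\alpha=Tu_{(i,\alpha)}$. Take $\varepsilon$, fix $n$, and take $Y$ and $F_\alpha$ from that lemma. Put
$$D_\alpha=\{j:(j,\beta)\in F_\alpha\mbox{ for some }\beta\},\qquad a_\alpha=\{\alpha\}\cup\{\beta:(j,\beta)\in F_\alpha\mbox{ for some }j\}.$$
We may assume that these form $\Delta$-systems with roots $D^*\subset D'$ and $a^*$. After discarding finitely many indices, $\alpha\notin a^*$ and $F_\alpha\cap(D^*\times a^*)=\emptyset$.

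Pick $\zeta\in A_i\setminus\bigcup_{j\in D^*}A_j$. There are distinct $\alpha_1,\dots,\alpha_n$ such that $c$ equals $\zeta$ between any two of the sets $a_{\alpha_k}\setminus a^*$. Then the vertices $(i,\alpha_k)$ are pairwise adjacent. On the other hand, an edge from $F_{\alpha_k}$ to $F_{\alpha_l}$ would join some $(j,\beta)$ and $(j,\beta')$ with $j\in D^*$. Then $\beta,\beta'\notin a^*$, so $c\{\beta,\beta'\}=\zeta\notin A_j$. Thus there is no such edge.

Lemmas~\ref{l:riesz} and~\ref{l:words}$(iii)$ now give $\varepsilon n-1\le2\norm T\sqrt n$. This fails for large $n$.
\end{proof}

The same lemma helps to separate three explicit factors in every uncountable weight $\kappa$. Let $B_\kappa$ be the von Neumann algebra of the locally finite ICC group $(\bigoplus_\kappa\mathbb Z_2)\wr(\bigoplus_{\mathbb N}\mathbb Z_2)$. Let $R_\kappa=\overline\bigotimes_\kappa\MM_2$, and let $K_\kappa$ be the complete graph on $\kappa$.

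\begin{proposition}\label{p:three}
For every uncountable $\kappa$, the hyperfinite II$_1$ factors $B_\kappa$, $R_\kappa$ and $M(K_\kappa)$ are pairwise non-isomorphic.
\end{proposition}

\begin{proof}
The factor $M(K_\kappa)$ contains $\ell_2(\omega_1)$ by Lemma~\ref{l:words}$(iii)$. The factor $R_\kappa$ does not, by Lemma~\ref{l:riesz} applied to the images of the unit vectors and to a graph without edges.

Being a crossed product of $L_\kappa$ by a countable group, $B_\kappa$ is contained in $L_\kappa\vn B(\ell_2)$. Slice maps embed the latter into $\ell_\infty(L_\kappa)\simeq L_\kappa$. So it suffices to show that neither $\ell_2(\omega_1)$ nor $R_\kappa$ embeds into $L_\kappa$. Among uncountably many sets of positive measure, some $d$ have an intersection of positive measure. Hence, as in \cite{Ros}, among uncountably many elements of $L_\kappa$ of norm at least $1$, some $d$ have a unimodular combination of norm at least $d/2$. This excludes $\ell_2(\omega_1)$.

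Now fix $d$. The factor $R_\kappa$ contains commuting copies of $A(K_d)=\MM_{2^d}$ indexed by $\alpha\le\omega_1$, with generators $u_s^\alpha$, $s\in\mathbb Z_d$. For $\alpha<\omega_1$ put $h_\alpha=\frac1d\sum_su_s^{\omega_1}u_s^\alpha$. The $d$ summands commute and their nonempty products have trace zero, so $\norm{h_\alpha}=1$. Let $\alpha_k$, $k\in\mathbb Z_d$, be distinct. For fixed $r$, the unitaries $u_s^{\omega_1}u_s^{\alpha_{s+r}}$, $s\in\mathbb Z_d$, anticommute. Summing over $r$ gives $\norm{\sum_kt_kh_{\alpha_k}}\le2\sqrt d$ whenever $|t_k|=1$. As $d$ is arbitrary, this excludes $R_\kappa$.
\end{proof}

\section{The case of general regular cardinals}\label{sec:reg}

Strong colourings need not exist on a given regular cardinal. Our second construction avoids them. It also dispenses with weak$^*$-continuity, so it applies to the C$^*$-algebras as well.

\begin{theorem}\label{t:reg}
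Let $\kappa\ge\aleph_3$ be regular. There are graphs $G_D$, $D\subset\kappa$, each with $\kappa$ vertices and infinitely many isolated ones, such that $G_D$ is an induced subgraph of $G_{D'}$ if $D\subset D'$, and $A(G_D)$ does not embed into $M(G_{D'})$ otherwise.
\end{theorem}

In particular, the simple AF algebras $A(G_D)$ are pairwise non-isomorphic as Banach spaces. In the separable case all nuclear C$^*$-algebras which are not of type I are isomorphic (\cite{Kir}, and \cite{Ara} for UHF algebras).

To define the graphs, split the set $S$ of ordinals below $\kappa$ of cofinality $\omega_1$ into stationary sets $S_j$, $j\le\kappa$. On each of them choose clubs $C_\delta$ as in Fact~\ref{f:guess}. For $\beta\in S$ and $\alpha<\beta$ put
$$o(\alpha,\beta)=\otp(C_\beta\cap\alpha).$$
Declare $\alpha<\beta$ in $S$ adjacent if the ordinal $o(\alpha,\beta)$ is odd. Let $G_D$ be the resulting graph on $S_\kappa\cup\bigcup_{j\in D}S_j$, with the finite ordinals added as isolated vertices.

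Fix $i<\kappa$. Say that $\delta\in S_i$ \emph{guesses} a club $E\subset\kappa$ if $C_\delta\setminus E$ is bounded in $\delta$. This implies $\delta\in E$. Call $X\subset S_i$ \emph{large} if every club is guessed by some element of $X$, and \emph{small} otherwise. Thus $S_i$ is large and nonstationary sets are small.

Suppose that $X_\alpha$, $\alpha<\kappa$, are small, as witnessed by clubs $E_\alpha$. If $\delta$ guesses their diagonal intersection, it guesses each $E_\alpha$ with $\alpha<\delta$. So $\{\delta:\delta\in X_\alpha\mbox{ for some }\alpha<\delta\}$ is small. Consequently, a union of fewer than $\kappa$ small sets is small, and a regressive function on a large set is constant on a large subset.

\begin{lemma}\label{l:trans}
Let $X_1,\dots,X_n$ be large, $e\in\{0,1\}$ and $\gamma<\kappa$. There are $\delta_k\in X_k$ with $\gamma<\delta_1<\dots<\delta_n$ such that $o(\delta_k,\delta_l)$ has parity $e$ for all $k<l$.
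\end{lemma}

\begin{proof}
Large sets are unbounded, which settles $n=1$. Assume the statement for $X_1,\dots,X_{n-1}$. Let $E$ be the set of $\beta>\gamma$ such that each interval $(\alpha,\beta)$, $\alpha<\beta$, contains a suitable $(n-1)$-tuple. It is a club, so some $\delta_n\in X_n$ guesses it. Let $(\beta_\xi)_{\xi<\omega_1}$ enumerate $C_{\delta_n}$ increasingly. Choose $\xi$ such that $\beta_\xi,\beta_{\xi+1}\in E$ and $\xi+1$ has parity $e$. Take $\delta_1,\dots,\delta_{n-1}$ in $(\beta_\xi,\beta_{\xi+1})$. Then $o(\delta_k,\delta_n)=\xi+1$ for $k<n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:reg}]
Let $i\in D\setminus D'$, and suppose that $T:A(G_D)\to M(G_{D'})$ is bounded with $\norm{Tx}\ge\norm x$. Put $x_\delta=Tu_\delta$ for $\delta\in S_i$. We shall find $n$ pairwise non-adjacent vertices whose images can be imitated, in each $L^{2r}(\tau)$, by the images of $n$ pairwise adjacent ones.

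\emph{Step 1: approximation.} For $\delta\in S_i$ and $r\in\mathbb N$ choose a finite tuple $\mathbf v_{\delta,r}$ of distinct vertices of $G_{D'}$, and a noncommutative polynomial $P_{\delta,r}$ with rational coefficients, such that
\begin{equation}\label{eq:approx}
\norm{x_\delta-P_{\delta,r}(\mathbf v_{\delta,r})}_{2r}<1/r.
\end{equation}
Here $P(\mathbf v)$ is the value of $P$ at the generators $u_v,z_v$ indexed by the entries of $\mathbf v$. Let $F_\delta$ be the countable set of all entries of the tuples $\mathbf v_{\delta,r}$, $r\in\mathbb N$. Since $i\notin D'$, we have $\delta\notin F_\delta$.

If $\beta\in S$ and $\beta>\delta$, then $C_\beta\cap\delta$ is countable. So the set
$$(F_\delta\cap\delta)\cup\bigcup\{C_\beta\cap\delta:\beta\in F_\delta,\ \beta>\delta\}$$
is countable, hence bounded in $\delta$. There are therefore a large set $X$ and $\gamma<\min X$ such that this set is contained in $\gamma$ for all $\delta\in X$. Intersecting $X$ with a club, we may assume that $F_\delta\subset\delta'$ whenever $\delta<\delta'$ are in $X$.

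For $\delta\in X$, each element of $F_\delta$ is either \emph{low} (below $\gamma$) or \emph{high} (above $\delta$). If $\delta<\delta'$ are in $X$, and $\beta\in F_\delta$, $\beta'\in F_{\delta'}$ are high, then
\begin{equation}\label{eq:high}
\beta<\delta'<\beta'\quad\mbox{and}\quad o(\beta,\beta')=o(\gamma,\beta').
\end{equation}

\emph{Step 2: types.} Let $r\in\mathbb N$ and let $\Omega$ be a finite set of vertices below $\gamma$. The \emph{$(r,\Omega)$-type} of $\delta\in X$ consists of the following data about $\mathbf v_{\delta,r}$:
\begin{itemize}
\item its length, the polynomial $P_{\delta,r}$, and its low entries with their positions;
\item which pairs of positions carry adjacent entries, and which positions carry entries adjacent to each element of $\Omega$;
\item for each position carrying a high entry $\beta$, the parity of $o(\gamma,\beta)$.
\end{itemize}
A \emph{class} is the set of all $\delta\in X$ with a given $(r,\Omega)$-type. Altogether there are fewer than $\kappa$ classes. Removing all small classes from $X$, we get a large set $X'$.

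\emph{Step 3: comparison.} Fix $n$. By Lemma~\ref{l:trans} there are pairwise non-adjacent $\delta_1<\dots<\delta_n$ in $X'$. Now let $r$ be arbitrary. Let $\Omega$ be the set of low entries of the tuples $\mathbf v_{\delta_k,r}$, and let $X_k$ be the $(r,\Omega)$-class of $\delta_k$. Each $X_k$ is large. By Lemma~\ref{l:trans} there are pairwise adjacent $\delta'_1<\dots<\delta'_n$ with $\delta_k'\in X_k$.

Send each entry of $\mathbf v_{\delta_k,r}$ to the corresponding entry of $\mathbf v_{\delta'_k,r}$. This map fixes $\Omega$, and high entries of different tuples are distinct, so it is a well-defined bijection. It preserves adjacency and non-adjacency. For high entries of different tuples this follows from \eqref{eq:high} and the last item of the type, and in the other cases from the first two items. So it induces a trace preserving $^*$-isomorphism of matrix algebras which carries $\sum_kP_{\delta_k,r}(\mathbf v_{\delta_k,r})$ to $\sum_kP_{\delta'_k,r}(\mathbf v_{\delta'_k,r})$. By \eqref{eq:approx} and Lemma~\ref{l:words}$(iii)$,
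$$\Big\|\sum_kx_{\delta_k}\Big\|_{2r}\le\Big\|\sum_kx_{\delta'_k}\Big\|_{2r}+\frac{2n}r\le\norm T\sqrt n+\frac{2n}r.$$
The $\delta_k$ do not depend on $r$. Letting $r\to\infty$ and using Lemma~\ref{l:words}$(iv)$, we get $n\le\norm{\sum_kx_{\delta_k}}\le\norm T\sqrt n$. This fails for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
For regular $\kappa\ge\aleph_3$ use Theorem~\ref{t:reg}. In the other cases use Theorem~\ref{t:col} and Fact~\ref{f:col}. If $\kappa\le\aleph_2$, take $\lambda=\kappa$. If $\kappa$ is singular and not a strong limit, choose an infinite regular $\theta<\kappa$ with $2^\theta\ge\kappa$ and take $\lambda=\theta^{++}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:continuum}]
The cardinal $\kappa=2^\lambda$ is not a strong limit, and it equals $\aleph_1$ only under the continuum hypothesis. So Theorem~\ref{t:main} applies. By Lemma~\ref{l:words}$(i)$ the norm density of $M_D$ lies between $\kappa$ and $\kappa^{\aleph_0}=\kappa$. Finally, $\kappa$ has $2^\kappa$ pairwise incomparable subsets.
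\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:types}]
Let $P\subset B(\ell_2)$ be a hyperfinite factor of the required type. Then $M_D\vn P$ is a hyperfinite factor of that type and of weight $\kappa$. It contains $M_D$, and by Lemma~\ref{l:dec}$(iii)$ it embeds into $M_D\vn R$, which is $^*$-isomorphic to $M_D$. The statement on preduals follows by taking adjoints.
\end{proof}

\section{The case of weight $\aleph_1$}\label{sec:univ}

The \emph{half graph} has vertex set $\omega_1\times\{0,1\}$, and its edges join $(\xi,0)$ to $(\zeta,1)$ for $\xi<\zeta$. Let $U=M(G)$, where $G$ is the disjoint union of $\aleph_1$ half graphs and $\aleph_1$ isolated vertices. Then $R\vn U$, and any nonempty tensor product of at most $\aleph_1$ copies of $U$, is $^*$-isomorphic to $U$. We derive Theorem~\ref{t:univ} from a more precise statement.

\begin{proposition}\label{p:univ}
Let $X$ be Hilbert generated of density at most $\aleph_1$. There is a weak$^*$-continuous contraction $T:X^*\to U$ with the following property. For every weak$^*$-continuous contraction $\varphi:X^*\to\MM_k$ and every $\varepsilon>0$ there is a contraction $S:U\to\MM_k$ with $\norm{ST-\varphi}<\varepsilon$.
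\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:univ}]
The case $k=1$ shows that $T$ is an isometry, so its preadjoint is a metric surjection of $U_*$ onto $X$. Conversely, $U_*$ and its quotients are Hilbert generated. This proves $(i)$, and $(ii)$ follows by \cite[Theorem 3.1]{BHKPP}.

Let $M$ be as in $(iii)$ and take $X=M_*$. Injective algebras are semidiscrete (see \cite[Chapter 9]{BO}). So there are nets of normal contractions $\varphi_i:M\to\MM_{k_i}$ and contractions $\chi_i:\MM_{k_i}\to M$ with $\chi_i\varphi_ix\to x$ weak$^*$. Choose contractions $S_{i,\varepsilon}$ with $\norm{S_{i,\varepsilon}T-\varphi_i}<\varepsilon$. A point-weak$^*$ cluster point of the net $(\chi_iS_{i,\varepsilon})$ is a contractive left inverse of $T$. Thus $M\prec U$.

In particular $\ell_\infty(U)\prec U$, so $U\simeq\ell_\infty(U)$ by Lemma~\ref{l:dec}$(i)$. If $M$ contains $U$, then $U\prec M$ by injectivity of $U$, and the same lemma gives $M\simeq U$.
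\end{proof}

If $U$ had $\aleph_1$ orthogonal projections, the proposition would be easy. The next lemma supplies a substitute for them. It combines a bent quadratic form with the near orthogonality of maximally entangled projections, which is familiar from quantum information theory.

\begin{lemma}\label{l:system}
For each $\eta>0$ there are self-adjoint contractions $f_\xi\in U$ and normal states $\psi_\xi$ of $U$, $\xi<\omega_1$, such that:
\begin{enumerate}[$(a)$]
\item $\norm{f_\xi^2-f_\xi}\le\eta$, and $\norm{f_\xi f_\zeta}\le\eta$ for $\xi\ne\zeta$;
\item $\psi_\xi(f_\xi)=1$, and $\psi_\xi(f_\zeta)=0$ for $\xi\ne\zeta$;
\item $\norm{\sum t_\xi f_\xi}\le\norm t_\infty+\eta\norm t_2$ for all finitely supported real $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be large and $d=2^m$. Take $m$ of the half graphs, with generators $u^i_{(\xi,0)},u^i_{(\xi,1)}$, $i\le m$. For $g=(g',g'')\in\mathbb Z_2^m\times\mathbb Z_2^m$ put
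$$u_{\xi,g}=\prod_i(u^i_{(\xi,0)})^{g'_i}(u^i_{(\xi,1)})^{g_i''},\qquad Q(g)=g'\cdot g''\in\mathbb Z_2.$$
For fixed $\xi$, $g\mapsto u_{\xi,g}$ is a representation of $\mathbb Z_2^{2m}$. For fixed $g$ with $Q(g)=1$, the $u_{\xi,g}$, $\xi<\omega_1$, anticommute pairwise.

Let $p_\xi$ be the average of all the $u_{\xi,g}$; it is a nonzero projection. Let $h_\xi$ be the average of those with $Q(g)=1$. Since $\sum_g(-1)^{Q(g)+x\cdot g}=d(-1)^{Q(x)}$, the sum $\sum_{Q(g)=1}(-1)^{x\cdot g}$ equals $(d^2-d)/2$ for $x=0$ and $\pm d/2$ otherwise. Hence
$$h_\xi p_\xi=p_\xi,\qquad\norm{h_\xi-p_\xi}\le1/(d-1).$$
Also $\tau(p_\xi h_\zeta)=0$ for $\xi\ne\zeta$, by Lemma~\ref{l:words}$(i)$.

Using the isolated vertices, take commuting copies of $\MM_d$ with matrix units $(e_{ij})$ and $(e_{ij}^\xi)$, $\xi<\omega_1$. The elements $P_\xi=\frac1d\sum_{i,j}e_{ij}e_{ij}^\xi$ are projections with $P_\xi P_\zeta P_\xi=d^{-2}P_\xi$, so $\norm{P_\xi P_\zeta}=1/d$ for $\xi\ne\zeta$. Define
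$$f_\xi=P_\xi h_\xi,\qquad\psi_\xi=\tau(P_\xi p_\xi\,\cdot)/\tau(P_\xi p_\xi).$$
Then $(b)$ holds, and $(a)$ holds if $d$ is large.

By averaging over $g$, it suffices for $(c)$ to estimate $s=\sum t_\xi P_\xi c_\xi$, where $c_\xi=u_{\xi,g}$ and $Q(g)=1$. Put
$$a_{ij}=\sum_\xi t_\xi e^\xi_{ij}c_\xi,\qquad b_{ij}=\sum_\xi t_\xi^2e^\xi_{ij}.$$
Then $s=\frac1d\sum e_{ij}a_{ij}$ and $a_{ij}^*=a_{ji}$. As the $c_\xi$ anticommute,
\begin{equation}\label{eq:anti}
\sum_j(a_{ij}a_{jl}+a_{jl}a_{ij})=d\,b_{il}+\delta_{il}\norm t_2^2.
\end{equation}
It follows that
$$d^2s^2=d^2\sum_\xi t_\xi^2P_\xi+\norm t_2^2-B,\qquad B=\sum_{i,j,l}e_{il}a_{jl}a_{ij}.$$
Summing \eqref{eq:anti} over $i=l$ gives $\sum_{i,j}a_{ij}^*a_{ij}=d\norm t_2^2$. Regard the self-adjoint element $B$ as a $d\times d$ operator matrix. For a unit vector $v=(v_l)$, the Cauchy--Schwarz inequality yields
$$|\langle Bv,v\rangle|=\Big|\sum_{i,j,l}\langle a_{ij}v_l,a_{lj}v_i\rangle\Big|\le\sum_{i,j,l}\norm{a_{ij}v_l}^2=d\norm t_2^2.$$
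Further, $\|\sum t_\xi^2P_\xi\|$ equals the norm of the operator matrix $(t_\xi t_\zeta P_\xi P_\zeta)_{\xi,\zeta}$. Separating its diagonal, we bound it by $\norm t_\infty^2+\norm t_2^2/d$. Altogether $\norm s^2\le\norm t_\infty^2+3\norm t_2^2/d$, which gives $(c)$ for large $d$.
\end{proof}

\begin{lemma}\label{l:sum}
Let $k\in\mathbb N$ and $0<\varepsilon\le1$. If $\eta$ is small enough, the elements $f_\xi$ of Lemma~\ref{l:system} have the following property. Let $N_\xi$ be II$_1$ factors indexed by a subset of $\omega_1$, let $A\in\MM_k$, and let $y_\xi\in\MM_k\otimes N_\xi$ satisfy $\rho=(\sum\norm{y_\xi}^2)^{1/2}<\infty$. Then $\sum y_\xi f_\xi$ converges in norm in $\MM_k\otimes U\vn\overline\bigotimes_\xi N_\xi$, its norm is at most $2\rho$, and
\begin{equation}\label{eq:sum}
\Big\|A+\sum y_\xi f_\xi\Big\|\le\max\Big\{\norm A,\sup_\xi\norm{A+y_\xi}\Big\}+\varepsilon\rho.
\end{equation}
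\end{lemma}

\begin{proof}
It is enough to prove \eqref{eq:sum} for finite sums, because the case $A=0$ then gives the bound $2\rho$ and the convergence. Put $\theta=\varepsilon/(8k^2)$, require $\eta\le\theta$, and let $J=\{\xi:\norm{y_\xi}>\theta\rho\}$.

For $\xi\notin J$ split $y_\xi$ into its matrix entries, and those into real and imaginary parts. This produces $2k^2$ sums $\sum w_\xi f_\xi$, with $w_\xi\in N_\xi$ self-adjoint and $\norm{w_\xi}\le\norm{y_\xi}$. In each sum the $w_\xi$ generate a commutative C$^*$-algebra, so $(c)$ can be applied at each point of its spectrum. Hence
$$\Big\|\sum_{\xi\notin J}y_\xi f_\xi\Big\|\le2k^2(\theta+\eta)\rho\le\varepsilon\rho/2.$$

The set $J$ has at most $\theta^{-2}$ elements. By $(a)$ and the usual perturbation of almost orthogonal almost projections, if $\eta$ is small enough in terms of $\theta$ and $\varepsilon$, there are mutually orthogonal projections $q_\xi\in U$, $\xi\in J$, with $\norm{q_\xi-f_\xi}\le\varepsilon\theta^2/2$. Replacing $f_\xi$ by $q_\xi$ for $\xi\in J$ costs at most $\varepsilon\rho/2$. Finally,
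$$A+\sum_Jy_\xi q_\xi=A\Big(1-\sum_Jq_\xi\Big)+\sum_J(A+y_\xi)q_\xi$$
is block diagonal, so its norm is at most the maximum in \eqref{eq:sum}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:univ}]
There is a contraction $j:\ell_2(\omega_1)\to X$ with dense range. We identify $y\in X^*$ with $j^*y=(y_\alpha)\in\ell_2(\omega_1)$, so that $\norm y_2\le\norm y$.

\emph{Step 1: truncations.} We use a closing-off argument going back to \cite{AL}. For each finitely supported rational vector $a$ choose $y^a\in X^*$ with $\norm{y^a}\le1$ and $y^a(ja)=\norm{ja}$, taking $y^0=0$. Each $y^a$ has countable support. So there is a club $C\subset\omega_1$, containing $0$, such that $\supp a\subset\delta\in C$ implies $\supp y^a\subset\delta$. For $\delta\in C$ and any such $a$, the truncation $a'=a1_\delta$ satisfies
$$\norm{ja'}=y^{a'}(ja')=y^{a'}(ja)\le\norm{ja}.$$
So $ja\mapsto ja'$ extends to a contraction on $X$. Its adjoint shows that $y\mapsto y1_\delta$ is a contraction on $X^*$. The club $C$ cuts $\omega_1$ into consecutive countable intervals $I_\xi$, $\xi<\omega_1$.

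\emph{Step 2: countably many trees.} A \emph{test} of size $k$ is a finitely supported family $\Phi=(A_\alpha)$ of rational $k\times k$ matrices such that $\Phi(y)=\sum y_\alpha A_\alpha$ is a contraction on $X^*$. Tests are norm dense among the weak$^*$-continuous contractions $X^*\to\MM_k$.

Suppose that the support of a nonzero test $\Phi$ meets exactly the intervals $I_{\xi_1},\dots,I_{\xi_n}$, where $\xi_1<\dots<\xi_n$. We call $n$ its \emph{depth} and put $\tp\Phi=\xi_n$. Let $\Phi|l$ be its restriction to the first $l$ of these intervals. By Step 1, $\Phi|l$ is a test.

There are only countably many tests with a given top. This is where the density $\aleph_1$ is essential. Number them injectively by natural numbers $\#\Phi$. The \emph{signature} of $\Phi$ is
$$\sigma=(k,n,K,\#(\Phi|1),\dots,\#(\Phi|n)),$$
where $K$ is the least integer with $\sum\norm{A_\alpha}\le K$. There are countably many signatures.

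Fix a signature $\sigma$. Let $\mathcal T$ be the tree of all $\Phi|l$, $0\le l\le n$, with $\Phi$ of signature $\sigma$. Its root is $0$, and $\Phi|l$ is a child of $\Phi|(l-1)$. By the definition of the signature, distinct nodes of the same depth have distinct tops. For a node $\Psi\ne0$ let $\Delta\Psi$ be the difference between $\Psi$ and its parent. It is supported in $I_{\tp\Psi}$. Hence, for $a\in\ell_2(\omega_1)$ and $1\le l\le n$,
\begin{equation}\label{eq:bessel}
\sum_{\operatorname{depth}\Psi=l}\norm{\Delta\Psi(a)}^2\le K^2\norm a_2^2.
\end{equation}

\emph{Step 3: the operator attached to a tree.} Fix also $r\in\mathbb N$, and put $\varepsilon=(rn2^nK)^{-1}$. Take $f_\xi$ and $\psi_\xi$ as in Lemma~\ref{l:sum} for $k$ and $\varepsilon$. Give each node $\Theta$ its own copy $U^\Theta$ of $U$, with copies $f^\Theta_\xi$ and $\psi^\Theta_\xi$. Let $N_\Theta$ be the tensor product of the copies belonging to $\Theta$ and its descendants.

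For $a\in\ell_2(\omega_1)$ define $x_\Theta(a)\in\MM_k\otimes N_\Theta$ by downward induction on the depth. Put $x_\Theta(a)=0$ at depth $n$, and otherwise
$$x_\Theta(a)=\sum_{\Psi\text{ child of }\Theta}\big(\Delta\Psi(a)+x_\Psi(a)\big)f^\Theta_{\tp\Psi}.$$
Let $\rho_l^2$ be the sum of $\norm{\Delta\Psi(a)+x_\Psi(a)}^2$ over the nodes of depth $l$, with $\rho_{n+1}=0$. By \eqref{eq:bessel} and Lemma~\ref{l:sum}, the series converge and $\rho_l\le K\norm a_2+2\rho_{l+1}$. So $\rho_l\le2^nK\norm a_2$ for all $l$.

Thus $T_{\sigma,r}=x_0$ is a bounded operator from $\ell_2(\omega_1)$ into $\MM_k\otimes N_0$, which we identify with $\MM_k\otimes U$. Since $j^*$ is weak$^*$-to-weak continuous, $T_{\sigma,r}$ is weak$^*$-continuous on $X^*$.

Let $y\in X^*$. Apply \eqref{eq:sum} with $A=\Theta(y)$, noting that $\Theta+\Delta\Psi=\Psi$ and that all nodes are tests. By downward induction,
$$\norm{\Theta(y)+x_\Theta(y)}\le\big(1+(n-l)\varepsilon2^nK\big)\norm y$$
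for every node $\Theta$ of depth $l$. At the root this reads $\norm{T_{\sigma,r}y}\le(1+1/r)\norm y$.

Now let $\Phi$ have signature $\sigma$. Let $\psi$ be the product state on $N_0$ which equals $\psi^{\Phi|l}_{\tp(\Phi|(l+1))}$ on $U^{\Phi|l}$ for $0\le l<n$, and the trace on the other copies. By $(b)$, only the terms along the branch of $\Phi$ survive when $\mathrm{id}\otimes\psi$ is applied. Therefore
\begin{equation}\label{eq:recover}
(\mathrm{id}\otimes\psi)(T_{\sigma,r}y)=\sum_{l=1}^n\Delta(\Phi|l)(y)=\Phi(y).
\end{equation}

\emph{Step 4: conclusion.} Put $Ty=\big(\frac r{r+1}T_{\sigma,r}y\big)_{\sigma,r}$. This is a weak$^*$-continuous contraction into a countable $\ell_\infty$-sum of algebras $\MM_k\otimes U$. By Lemma~\ref{l:dec}$(iii)$ we may regard that sum as a 1-complemented von Neumann subalgebra of $U$. By \eqref{eq:recover}, for each test $\Phi$ of size $k$ and each $r$ there is a contraction $S:U\to\MM_k$ with $ST=\frac r{r+1}\Phi$. As the tests are dense, the proof is complete.
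\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, Handbook of Set Theory, Springer, 2010, 1149--1227.

\bibitem{AL} D. Amir and J. Lindenstrauss, \emph{The structure of weakly compact sets in Banach spaces}, Ann. of Math. 88 (1968), 35--46.

\bibitem{Ara} J. Arazy, \emph{Linear-topological classification of matroid C$^*$-algebras}, Math. Scand. 52 (1983), 89--111.

\bibitem{BHK} M. Bohata, J. Hamhalter and O.F.K. Kalenda, \emph{On Markushevich bases in preduals of von Neumann algebras}, Israel J. Math. 214 (2016), 867--884.

\bibitem{BHKPP} M. Bohata, J. Hamhalter, O.F.K. Kalenda, A.M. Peralta and H. Pfitzner, \emph{Preduals of JBW$^*$-triples are 1-Plichko spaces}, Q. J. Math. 69 (2018), 655--680.

\bibitem{BK} C. Brech and P. Koszmider, \emph{On universal spaces for the class of Banach spaces whose dual balls are uniform Eberlein compacts}, Proc. Amer. Math. Soc. 141 (2013), 1267--1280.

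\bibitem{BO} N.P. Brown and N. Ozawa, \emph{C$^*$-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem{CKS} W. Chen-Mertens, M. Kojman and J. Stepr\=ans, \emph{Strong colorings over partitions}, arXiv:2002.06705.

\bibitem{CS} E. Christensen and A.M. Sinclair, \emph{Completely bounded isomorphisms of injective von Neumann algebras}, Proc. Edinburgh Math. Soc. 32 (1989), 317--327.

\bibitem{Far} I. Farah, \emph{Graphs and CCR algebras}, Indiana Univ. Math. J. 59 (2010), 1041--1056.

\bibitem{FK} I. Farah and T. Katsura, \emph{Nonseparable UHF algebras II: Classification}, Math. Scand. 117 (2015), 105--125.

\bibitem{Gal} F. Galvin, \emph{Chain conditions and products}, Fund. Math. 108 (1980), 33--48.

\bibitem{GHZ} C. Gao, J. Huang and Y. Zhu, \emph{Banach isomorphism between separable $L_p$-spaces, $1\le p\ne2<\infty$, associated with hyperfinite type III von Neumann algebras}, arXiv:2611.13507.

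\bibitem{HRS} U. Haagerup, H.P. Rosenthal and F.A. Sukochev, \emph{Banach embedding properties of non-commutative $L^p$-spaces}, Mem. Amer. Math. Soc. 163 (2003), no. 776.

\bibitem{Jech} T. Jech, \emph{Set theory}, 3rd ed., Springer, 2003.

\bibitem{Kir} E. Kirchberg, \emph{On subalgebras of the CAR-algebra}, J. Funct. Anal. 129 (1995), 35--63.

\bibitem{KS} M. Kojman and S. Shelah, \emph{Nonexistence of universal orders in many cardinals}, J. Symbolic Logic 57 (1992), 875--891.

\bibitem{Pis} G. Pisier, \emph{Seemingly injective von Neumann algebras}, arXiv:2010.13743.

\bibitem{Rin} A. Rinot, \emph{Complicated colorings}, Math. Res. Lett. 21 (2014), 1367--1388.

\bibitem{Ros} H.P. Rosenthal, \emph{On injective Banach spaces and the spaces $L^\infty(\mu)$ for finite measures $\mu$}, Acta Math. 124 (1970), 205--248.

\bibitem{ShCA} S. Shelah, \emph{Cardinal arithmetic}, Oxford University Press, 1994.

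\bibitem{Sh572} S. Shelah, \emph{Colouring and non-productivity of $\aleph_2$-c.c.}, Ann. Pure Appl. Logic 84 (1997), 153--174.

\bibitem{Tak} M. Takesaki, \emph{Theory of operator algebras I}, Springer, 1979.

\end{thebibliography}

\end{document}
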